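\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\wr}{\mathbin{\mathrm{wr}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}{Remark}

\title{Transitive groups of moderate order are full automorphism groups of
edge-transitive hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every transitive permutation group $G$ of large degree $n$ and
order at most $2^{n/(\log n)^{66}}$ is the full automorphism group of an
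edge-transitive hypergraph. In fact, the $G$-orbit of almost any $k$-set will
serve, whenever $(\log n)^{65}\log|G|\le k\le n/2$. The bounds on the order and
on the edge size are both best possible up to the powers of $\log n$. This
extends a theorem of Babai and Cameron from primitive groups to transitive
groups of arbitrary structure, and answers their question about edges of size
$n^{o(1)}$.
\end{abstract}

\section{Introduction}

Let $G$ be a permutation group on a set $X$ of size $n$. The orbit $Y^G$ of a
subset $Y$ is the edge set of a hypergraph admitting $G$, and one would like to
know when $Y$ can be chosen so that the hypergraph admits nothing else. In
answer to a question of Klin, Babai and Cameron~\cite{bc} showed that this can
be done for all primitive groups, apart from the alternating groups and finitely
many more. Their proof finds a set whose stabilizer is trivial in every
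overgroup of $G$ not containing $\Alt(X)$. If $G$ is imprimitive there is no
such set, since the full stabilizer of a block system has no regular orbit on
subsets.

We show here that primitivity is nevertheless unnecessary: it can be replaced
by a weak bound on the order of the group. The order also governs how small the
edges can be. We write $\log$ for the logarithm to base $2$, and $G_Y$ for the
setwise stabilizer of $Y$.

\begin{thm}\label{main}
There are absolute constants $c>0$ and $n_0$ with the following property. Let
$G$ be a transitive group on a set $X$ of size $n\ge n_0$, and let
\[
(\log n)^{65}\log|G|\le k\le n/2 .
\]
If $Y$ is a uniformly random $k$-subset of $X$, then
\[
\Prob\bigl(\Aut(X,Y^G)=G\text{ and }G_Y=1\bigr)\ \ge\
1-\exp\bigl(-c\,(k/\log|G|)^{1/13}\bigr).
\]
The same holds if the points are put in $Y$ independently with probability
$k/n$.
\end{thm}

\begin{cor}\label{exist}
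With finitely many exceptions, a transitive group of degree $n$ and order at
most $2^{n/(\log n)^{66}}$ is the full automorphism group of a uniform
hypergraph on whose edges it acts regularly.
\end{cor}

The edges in~\cite{bc} have size at least $n^{1/2+\epsilon}$. Problem~2 of that
paper asks whether this can be lowered to $n^{0.49}$, or even to $n^{o(1)}$,
when the socle is not a product of alternating groups. Part~(a) of the next
result gives a positive answer. For part~(b), recall that a transitive group is
\emph{semiprimitive} if each of its normal subgroups is transitive or
semiregular; this includes all primitive, quasiprimitive and regular groups.

\begin{cor}\label{prim}
For large $n$, we have $\Aut(X,Y^G)=G$ for almost all $k$-sets $Y$, in each of
the following cases:
\begin{itemize}
\item[(a)] $G$ is a transitive subgroup of a primitive group whose socle is not
a product of alternating groups, and $(\log n)^{69}\le k\le n/2$;
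\item[(b)] $G$ is a transitive subgroup of a semiprimitive group other than
$\Sym(X)$ and $\Alt(X)$, and $\sqrt n\,(\log n)^{69}\le k\le n/2$.
\end{itemize}
\end{cor}

For ordered tuples in place of sets, the method gives a sharper bound by an
elementary argument.

\begin{thm}\label{tuples}
Let $G$ be transitive of degree $n\ge2$, with a base of size $b$, and let
$\mathbf y$ be a uniformly random element of $X^{2j}$. The probability that the
relation $\mathbf y^G$ has an automorphism outside $G$ is at most
\[
2n(\log n)\exp\Bigl(-\frac{j}{b(\log n+2)}\Bigr).
\]
Thus $G$ is the automorphism group of one of its orbits on tuples of length
$O(b\log^2n)$.
\end{thm}

\begin{rk}\label{sharp}
We have not tried to optimize the powers of $\log n$, but nothing else in the
hypotheses of Theorem~\ref{main} and Corollary~\ref{exist} can be improved. The
group $C_3\wr C_t$, of degree $n=3t$ and order less than $2^n$, has the same
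orbits on subsets as $\Sym(3)\wr C_t$; so it is not the automorphism group of
any hypergraph.

As for the edge size, $G_Y=1$ always forces $k\ge\log|G|/\log n$. This bound is
needed in general even if we give up edge-transitivity altogether. Let $n=st$
with $s,t\ge2$, let $W=C_s\wr C_t$, and let $G$ be the transitive subgroup of
index $s$ defined by requiring the base group coordinates to sum to zero. If
$Y$ misses one of the $t$ blocks, then $W=W_YG$, and so $Y^G=Y^W$. Hence $G$ is
not the automorphism group of any $k$-uniform hypergraph with $k<t$; and
$t\ge\log|G|/\log n$.

Finally, take $s=\lfloor\frac12\log t\rfloor$ in this example. Then
$\log|G|=O(n\log\log n/\log n)$, but almost every subset misses a block. So the
factor $(\log n)^{65}$ in Theorem~\ref{main} cannot be replaced by a constant.
\end{rk}

\begin{rk}
Earlier results on a single orbit of edges concern primitive groups and regular
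groups. For primitive groups, sets with trivial stabilizer were found by
Cameron, Neumann and Saxl~\cite{cns}, and the exceptions were listed by
Seress~\cite{seress}; the exceptions to the theorem of Babai and Cameron were
listed by Spiga~\cite{spiga}. For a regular group, the incidence graph of $Y^G$
is a Haar graph when $G_Y=1$. Haar graphs without extra automorphisms were
studied by Morris and Spiga~\cite{ms}, and the case of a uniformly random
subset by Gan, Spiga and Xia~\cite{gsx}. The error estimates of~\cite{bc}
and~\cite{gsx}, in the cases they cover, are better than ours. Dalla Volta and
Siemons~\cite{dvs} represented imprimitive groups with suitably restricted
primitive components as automorphism groups of hypergraphs, without requiring
edge-transitivity.
\end{rk}

The proof uses three known results, which we state in the form needed.

\begin{lem}\label{known}
The following hold for all sufficiently large $n$.
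\begin{itemize}
\item[(a)] \textup{(Cameron~\cite{cam}, Mar\'oti~\cite{maroti})} If $M$ is
primitive of degree $m\le n$, then either $|M|\le n^{1+\log n}$, or
$\Alt(a)^l\le M\le\Sym(a)\wr\Sym(l)$, where $a\ge5$ and $m=\binom as^l$ for some
$1\le s<a$.
\item[(b)] \textup{(Pyber and Shalev~\cite{ps})} For $m\le n$, the primitive
subgroups of $\Sym(m)$ fall into at most $n^{O(\log n)}$ conjugacy classes.
\item[(c)] \textup{(\cite[Theorem 5.2A]{dm})} If $|C|>(\log n)^2$ and $H$ has
index at most $n$ in $\Alt(C)$, then there is a set $T\subseteq C$ with
$|T|\le\log n$ and $\Alt(C\setminus T)\le H\le\Alt(C)_T$.
\end{itemize}
\end{lem}

We call a primitive group of degree at most $n$ ``small'' if its order is at
most $2^{2(\log n)^3}$. In the second case of~(a) we have
$|M|\le(a^l)^a\,l!\le n^{a+\log n}$. So a primitive group which is not small has
socle $\Alt(a)^l$ with $a>(\log n)^2$.

\begin{rk}
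Parts (a) and (b) depend on the classification of finite simple groups. We use
the classification in no other way.
\end{rk}

\section{Outline of the proof}

From now on $G$ is a fixed transitive group on $X$. Except in the proof of
Theorem~\ref{tuples}, we assume that $n$ is sufficiently large and that $k$ is
as in Theorem~\ref{main}. Put
\[
L=\log n,\qquad \gamma=\log|G|,\qquad p=k/n,\qquad u=(k/\gamma)^{1/13}.
\]
Thus $\gamma\ge L$, $p\le1/2$, $u\ge L^5$ and $k=u^{13}\gamma$. A subset is
\emph{$q$-random} if it contains the points independently with probability $q$.
Until Section~\ref{comp}, $Y$ is a $p$-random subset of $X$.

An event is \emph{negligible} if its probability is at most $e^{-cu}$ for some
absolute constant $c>0$. We say that there are \emph{few} objects of some kind
if there are at most $\exp(O(L^4))$. Since $u\ge L^5$, a union of few negligible
events is negligible.

A \emph{block system} is an invariant partition of $X$, possibly trivial. Its
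\emph{load} is $p|\Delta|$, where $\Delta$ is a block; this is the expected
number of points of $Y$ in a block.

For a family $\cP$ of subsets of $X$, list the members of $\cP$ as a tuple, and
let $\Gamma(\cP)$ be the stabilizer in $\Sym(X)$ of the $G$-orbit of this tuple.
So $\alpha\in\Gamma(\cP)$ if and only if
\begin{equation}\label{gamma}
\text{for each $g\in G$ there is $g'\in G$ with $P^{g\alpha}=P^{g'}$ for all
$P\in\cP$.}
\end{equation}

\begin{lem}[Main Lemma]
Outside a negligible event, both of the following hold.
\begin{itemize}
\item[(a)] If $G\le A\le\Sym(X)$ and $Y^A=Y^G$, then $A$ has a block system of
load at most $u^8$, each block of which is fixed by $A_Y$.
\item[(b)] If $\Sigma$ is a block system for $G$ of load at most $u^8$, then
$\Gamma(\{Y\cap\Delta:\Delta\in\Sigma\})=G$.
\end{itemize}
\end{lem}

To see that this gives what we want, let $A=\Aut(X,Y^G)$, and let $\Sigma$ be
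the block system provided by~(a). If $\alpha\in A$ and $g\in G$, then
$Y^{g\alpha}=Y^{g'}$ for some $g'\in G$. The element $g\alpha g'^{-1}$ lies in
$A_Y$, and hence fixes every set $Y\cap\Delta$. So $\alpha$ satisfies
\eqref{gamma} for this family of sets, and $\alpha\in G$ by~(b).

For (a), we attach to each overgroup $A$ some combinatorial data, for which
there are few possibilities once $G$ is given. Section~\ref{large} deals with
the large alternating chief factors of $A$, and Section~\ref{small} with what
remains. For (b), we reveal the sets $Y\cap\Delta$ in batches, and show in
Section~\ref{recover} that each batch removes a definite proportion of the
logarithm of the index $|\Gamma:G|$. The probability estimates common to these
arguments are in Section~\ref{rigid}.

We shall often use the following simple facts; compare the proof
of~\cite[Lemma 3.2]{bc} for the first. Put $r=\lceil L\rceil$.

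\begin{lem}\label{gens}
\begin{itemize}
\item[(a)] A subgroup of index $N$ in a finite group is contained in at most
$N^{\log N}$ subgroups. In particular, $G$ has few block systems.
\item[(b)] A transitive group of degree at most $n$ has a transitive subgroup
generated by $r$ elements.
\end{itemize}
\end{lem}

\begin{proof}
(a) Each overgroup is generated by the subgroup and at most $\log N$ of its
cosets.

(b) Let the degree be $m$, and let $H$ be a subgroup with $s$ orbits. A random
element of the whole group preserves an orbit $O$ of $H$ with probability at
most $|O|/m$. So some element $g$ preserves at most one of them, and then
$\langle H,g\rangle$ has at most $1+(s-1)/2$ orbits. Start from $H=1$ and repeat
this step $r$ times.
\end{proof}

\section{The probability of rigidity}\label{rigid}

The support $\supp(g)$ of a permutation is the set of points it moves. Our
first lemma says that a transitive group cannot have many elements of small
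support. It refines the familiar averaging argument relating base size to
minimal degree.

\begin{lem}\label{sum}
Let $W$ be transitive of degree $m\ge2$. Then each non-identity element of $W$
moves at least $m/\log|W|$ points. If $z=\lambda m/\log|W|\ge20\ln m$, then
\[
\sum_{1\ne g\in W}e^{-\lambda|\supp(g)|}\le e^{-z/2}.
\]
\end{lem}

\begin{proof}
Take a base $B$ of size $b\le\log|W|$. For uniformly random $h\in W$, the set
$B^h$ is a base, and the mean of $|B^h\cap\supp(g)|$ is $b|\supp(g)|/m$. If
$g\ne1$ this is at least $1$, so $|\supp(g)|\ge m/b$.

Let $j$ be a positive integer. If $|\supp(g)|\le jm/b$, then with probability at
least $1/2$, $g$ moves at most $2j$ points of $B^h$. So one choice of $h$ serves
for at least half of all such $g$. Each of these is determined by listing the
points of $B^h$ it moves, together with their images. Hence there are at most
$2m^{4j}$ elements with $|\supp(g)|\le jm/b$. Grouping the terms according to
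$j=\lfloor b|\supp(g)|/m\rfloor$, we find that the sum is at most
\[
\sum_{j\ge1}2m^{4(j+1)}e^{-jz}\le\sum_{j\ge1}(m^9e^{-z})^j
\le\sum_{j\ge1}(e^{-z/2}/2)^j\le e^{-z/2}.\qedhere
\]
\end{proof}

\begin{lem}\label{pairs}
Let $f$ be an injection from a subset of $V$ into $V$ which moves $w$ points.
There are at least $w/3$ disjoint pairs $(x,x^f)$ with $x\ne x^f$. If $Z$ is a
$q$-random subset of $V$, with $q\le1/2$, then $f$ preserves the characteristic
function of $Z$ with probability at most $e^{-qw/3}$.
\end{lem}

\begin{proof}
Each of the $w$ pairs meets at most two others, so we may choose greedily. The
chosen pairs have just one point in $Z$ independently, each with probability
$2q(1-q)\ge q$.
\end{proof}

For $D\subseteq X$, the probability $q$ that $|Y\cap D|$ is odd equals
$(1-(1-2p)^{|D|})/2$. Therefore
\begin{equation}\label{parity}
\tfrac13\min(p|D|,1)\le q\le\tfrac12 .
\end{equation}
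If $\Sigma$ is a block system, let $Y/\Sigma$ be the set of blocks meeting $Y$
in an odd number of points. It is a $q$-random subset of $\Sigma$, where $q$
satisfies \eqref{parity} with $D$ a block. A permutation preserving $Y$ and
$\Sigma$ also preserves $Y/\Sigma$.

We also need a tail bound for weakly dependent events, a form of that
in~\cite{glss}.

\begin{lem}\label{tail}
Let $E_1,E_2,\ldots$ be finitely many events, each determined by some members of
a family of independent random variables, no variable being used for more than
$d$ events. If $F$ is the number of events which occur, then
\[
\Prob(F\le t)\le\exp\bigl((t-\tfrac12\Ex F)/d\bigr).
\]
\end{lem}

\begin{proof}
Finner's inequality~\cite{finner} states that
$\Ex\prod f_i\le\prod(\Ex f_i^d)^{1/d}$ for non-negative functions $f_i$ of
independent variables, if no variable occurs in more than $d$ of them. Let
$f_i$ be $e^{-1/d}$ on $E_i$ and $1$ elsewhere. Then
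$\Ex f_i^d\le\exp(-\frac12\Prob(E_i))$, so
$\Ex e^{-F/d}\le\exp(-\Ex F/(2d))$. Now apply Markov's inequality.
\end{proof}

\section{Large alternating factors}\label{large}

Let $G\le A\le\Sym(X)$. We shall label the points of $X$ by small subsets of an
auxiliary set, on which the large alternating chief factors of $A$ act
naturally. A labelling of this kind is used in Babai's work on graph
isomorphism~\cite{babai}.

Choose a chief series of $A$, and consider a factor $K/K_0\cong\Alt(a)^l$ with
$a>L^2$. Its automorphism group is $\Sym(a)\wr\Sym(l)$. So conjugation gives a
transitive action of $A$ on a set $\Omega_K$ consisting of $l$ \emph{cells} of
size $a$, and $K/K_0$ is identified with the product of the alternating groups
on the cells.

For $x\in X$, the image $\bar K_x$ of $K_x$ in $K/K_0$ has index at most $n$.
For each cell $C$, apply Lemma~\ref{known}(c) to $\bar K_x\cap\Alt(C)$. The
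resulting subset of $C$ is unique, as its complement is the only orbit of length
greater than $a/2$. Let $T_K(x)$ be the union of these subsets over all cells.
By uniqueness, $T_K(x^g)=T_K(x)^g$ for $g\in A$.

Discard the factors for which the sets $T_K(x)$ are empty, and call the
remaining sets $\Omega_K$ \emph{layers}. Let $\Omega$ be their disjoint union,
and put
\[
T(x)=\bigcup_KT_K(x),\qquad X_\omega=\{x\in X:\omega\in T(x)\}.
\]
The $K$-orbit of $T_K(x)$ has size
$\prod_C\binom{a}{|T_K(x)\cap C|}\ge2^{|T_K(x)|}$. On the other hand, its size
is at most $|K:K_xK_0|=|x^K|/|x^{K_0}|$. Multiplying along the chief series, we
obtain
\begin{equation}\label{rank}
|T(x)|\le L .
\end{equation}
No $X_\omega$ is empty, so there are at most $L$ layers, and $|\Omega|\le nL$.

The \emph{skeleton} of $A$ consists of the $G$-set $\Omega$, its partitions
into layers and into cells, and the map $T$; we regard skeletons as equal if
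they differ only by renaming the points of $\Omega$. The fibres of $T$ form a
block system $\Sigma^*$ for $A$. (If $\Omega$ is empty, then $\Sigma^*=\{X\}$.)

Suppose that $\Sigma'$ and $\Sigma$ are block systems for $A$, that $\Sigma'$
strictly refines $\Sigma$, and that no block system for $A$ lies strictly
between them. For $\Delta\in\Sigma$, the group $A_\Delta$ induces a primitive
group on the set of $\Sigma'$-blocks in $\Delta$. We call this the
\emph{component} of $A$ at $(\Sigma',\Sigma)$.

\begin{lem}\label{below}
If $\Sigma$ refines $\Sigma^*$, then the component $M$ of $A$ at
$(\Sigma',\Sigma)$ is small.
\end{lem}

\begin{proof}
Suppose not, so that $M$ has socle $\Alt(a')^{l'}$ with $a'>L^2$. There is a
factor $K/K_0$ in our chief series such that $K_0\cap A_\Delta$ has trivial
image in $M$, while $K\cap A_\Delta$ has non-trivial image $M_1$. As $M_1$ is
normal in $M$, it is transitive and has $\Alt(a')$ as a composition factor.
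Also $M_1$ is a quotient of $Q=(K\cap A_\Delta)K_0/K_0$. Writing
$K/K_0\cong S^l$ with $S$ simple, we see that $\Alt(a')$ is a section of $S$.

Being a simple section of $\Sym(n)$, the group $S$ has a proper subgroup of
index at most $n$ (consider a chain of point stabilizers), and so a faithful
primitive action of degree at most $n$. Since $|S|\ge a'!/2>n^{1+L}$,
Lemma~\ref{known}(a) shows that $S=\Alt(a)$, where $a\ge a'>L^2$. So the sets
$T_K(x)$ are defined, though possibly empty.

Take $x\in\Delta$. The map $T_K$ is constant on $\Delta$, so $Q$ preserves
$T_K(x)$. The group $Q_0=\prod_C\Alt(C\setminus T_K(x))$ satisfies
$Q_0\le\bar K_x\le Q$, and is the kernel of the action of $Q$ on $T_K(x)$. Its
image in $M_1$ is a normal subgroup fixing the $\Sigma'$-block of $x$, and so is
trivial. Thus $M_1$ is a section of $\Sym(T_K(x))$. This contradicts
\eqref{rank}.
\end{proof}

\begin{lem}\label{skel}
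The overgroups of $G$ have few different skeletons.
\end{lem}

\begin{proof}
By \eqref{rank}, $G$ has at most $L$ orbits on the pairs $(x,\omega)$ with
$\omega\in T(x)$, and hence at most $L$ orbits on $\Omega$.

Let $\omega\in\Omega_K$ and $x\in X_\omega$. Since the cells have size greater
than $L^2$, some $g\in K$ satisfies $T_K(x)\cap T_K(x)^g=\{\omega\}$. It follows
that $G_\omega$ contains the stabilizer in $G$ of the two points $x$ and $x^g$.
By Lemma~\ref{gens}(a), there are at most $\exp(O(L^2))$ possibilities for
$G_\omega$, and so $\exp(O(L^3))$ for the $G$-set $\Omega$. The map $T$ is then
specified by at most $L$ pairs $(x,\omega)$.

Finally, a $G$-invariant partition of $\Omega$ is determined by at most $L$ of
its classes. The stabilizer $H$ of a class contains some $G_\omega$, and the
class meets each $G$-orbit in the empty set or in a single $H$-orbit. This gives
$\exp(O(L^2))$ possibilities for each class, and $\exp(O(L^3))$ for each of the
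two partitions.
\end{proof}

The next lemma uses the fact that $Y$ has at most $|G|$ images under $A$.

\begin{lem}\label{layer}
Outside a negligible event, if $A\ge G$ and $Y^A=Y^G$, then every layer of the
skeleton of $A$ has size less than $u\gamma$.
\end{lem}

\begin{proof}
Fix the skeleton of some overgroup of $G$, and a layer $\Omega_K$ of size
$N\ge u\gamma$. The sets $X_\omega$ for $\omega\in\Omega_K$ have equal size and
cover $X$, so this size is at least $n/N$. As $\omega'$ runs over the other
points in the cell of $\omega$, the numbers $|X_\omega\cap X_{\omega'}|$ are
equal, because $K$ is $2$-transitive on the cell. Their sum is at most
$L|X_\omega|$, so each is at most $|X_\omega|/2$. Hence the symmetric
difference $X_\omega\triangle X_{\omega'}$ has size at least $n/N$.

Choose at least $N/3$ disjoint pairs $\{\omega,\omega'\}$, each within a cell.
Let
\[
O=\{\omega\in\Omega_K:|Y\cap X_\omega|\text{ is odd}\},
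\]
and let $F$ be the number of chosen pairs with just one point in $O$. A pair is
counted when $Y$ meets $X_\omega\triangle X_{\omega'}$ in an odd number of
points. By \eqref{parity},
\[
\Ex F\ge\tfrac19\min(k,N)\ge u\gamma/9 .
\]
Each point of $X$ lies in at most $L$ of these symmetric differences. So
Lemma~\ref{tail} gives
\[
\Prob(F\le\gamma)\le\exp\bigl((1-u/18)\gamma/L\bigr)\le\exp(1-u/18).
\]
By Lemma~\ref{skel}, we may assume that $F>\gamma$ for all such skeletons and
layers.

Now suppose that $A$ has such a layer. By interchanging the points in any
selection of the $F$ pairs we obtain $2^F$ different sets from $O$. Each meets
every cell in as many points as $O$ does, and so lies in the $K$-orbit of $O$.
The map $Y\mapsto O$ commutes with the action of $A$. Therefore
$|Y^A|\ge2^F>|G|$, and $Y^A\ne Y^G$.
\end{proof}

\begin{lem}\label{fine}
Outside a negligible event, if $A\ge G$ and $Y^A=Y^G$, and $\Sigma^*$ has load
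less than $u^6$, then $A_Y$ fixes every block of $\Sigma^*$.
\end{lem}

\begin{proof}
By Lemmas~\ref{skel} and~\ref{layer}, it suffices to consider one skeleton, with
$|\Omega|\le Lu\gamma$ and with $\Sigma^*$ of load $\kappa<u^6$. Identify
$\Sigma^*$ with the family $\{T(x):x\in X\}$, and let $W$ be the group induced
on it by all the permutations of $\Omega$ which preserve it. Then $W$ depends
only on the skeleton, and contains the transitive group induced by $A$.
Moreover,
\[
\log|W|\le|\Omega|\log|\Omega|\le2L^2u\gamma .
\]
We have $|\Sigma^*|=k/\kappa$. So by \eqref{parity}, $Y/\Sigma^*$ is $q$-random
with $q|\Sigma^*|\ge k/(3u^6)=u^7\gamma/3$. Apply Lemmas~\ref{pairs}
and~\ref{sum}, with $\lambda=q/3$ and $z\ge u^6/(18L^2)\ge u$. They show that,
outside a negligible event, the stabilizer of $Y/\Sigma^*$ in $W$ is trivial.
\end{proof}

\section{Small components}\label{small}

When $\Sigma^*$ has large load, we look for a suitable system among its
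refinements. There are two cases, according as a chain of refinements contains
a long step or not.

\begin{lem}\label{jump}
Outside a negligible event, the following holds for all $A\ge G$. If the
component of $A$ at $(\Sigma',\Sigma)$ is small and has degree $m\ge u^2$, and
$\Sigma$ has load at least $u^2$, then $A_Y$ fixes every block of $\Sigma'$.
\end{lem}

\begin{proof}
There are few pairs $(\Sigma',\Sigma)$; fix one, and a block
$\Delta_0\in\Sigma$. The component $M$ on $\Delta_0$ contains the transitive
group induced by $G_{\Delta_0}$. Choose $r$ elements of the latter which
generate a transitive group.

Given a small primitive group $M_0$ of degree $m$, there are at most $m|M_0|^r$
permutations conjugating these $r$ elements into $M_0$, since the centralizer of
a transitive group has order at most $m$. As $m|M_0|^r\le\exp(O(L^4))$,
Lemma~\ref{known}(b) shows that there are few possibilities for $M$. (This is a
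variant of the count in~\cite[Lemma 4.1]{bc}.) So we may fix $M$ as well.

For each $\Delta\in\Sigma$, choose $g_\Delta\in G$ taking $\Delta_0$ to
$\Delta$. An element of $A$ taking $\Delta$ to $\Delta'$ acts on the
$\Sigma'$-blocks in $\Delta$ as $g_\Delta^{-1}hg_{\Delta'}$, for some $h\in M$.
There are at most $n^2|M|$ such maps, hence few. Each of them, unless it is an
identity map, moves at least $m/(2L^3)$ blocks: this is clear if
$\Delta\ne\Delta'$, and follows from Lemma~\ref{sum} otherwise.

By \eqref{parity}, $Y/\Sigma'$ is $q$-random with $qm\ge u^2/3$. By
Lemma~\ref{pairs}, a given non-identity map preserves its characteristic
function with probability at most $\exp(-u^2/(18L^3))$. So outside a negligible
event none of them does, and the result follows.
\end{proof}

\begin{lem}\label{hist}
Outside a negligible event, the following holds. Let $\Sigma'$ and $\Sigma$ be
block systems for $G$, such that $\Sigma'$ has load at least $u^3$ and each
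block of $\Sigma$ is a union of at least $u$ blocks of $\Sigma'$. Then a
permutation preserving $\Sigma'$, $\Sigma$ and $Y$ fixes every block of
$\Sigma$.
\end{lem}

\begin{proof}
Associate with $\Delta\in\Sigma$ the multiset of numbers $|Y\cap\delta|$, where
$\delta$ runs over the $\Sigma'$-blocks in $\Delta$. It is enough to show that
these multisets are all different. As there are few choices of $\Sigma'$,
$\Sigma$ and two distinct blocks $\Delta,\Delta'\in\Sigma$, we may fix them.

Choose $h=\lfloor u\rfloor$ blocks of $\Sigma'$ in $\Delta$, and condition on
the part of $Y$ outside them. If $\Delta$ and $\Delta'$ are to have the same
multiset, the $h$ remaining numbers must form a prescribed multiset. They are
independent binomial variables with variance at least $u^3/2$, so each takes any
given value with probability $O(u^{-3/2})$. The required probability is thus at
most $h!\,O(u^{-3/2})^h\le O(u^{-1/2})^h$, which is negligible.
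\end{proof}

\begin{proof}[Proof of part \textup{(a)} of the Main Lemma]
Assume the conclusions of Lemmas~\ref{fine}, \ref{jump} and~\ref{hist}. If
$\Sigma^*$ has load less than $u^6$, it is the system we want. Otherwise, take a
maximal chain $\Sigma_0,\Sigma_1,\ldots$ of block systems for $A$, from the
partition into singletons up to $\Sigma^*$. Let the loads be
$p=\kappa_0<\kappa_1<\cdots$. The component at $(\Sigma_{i-1},\Sigma_i)$ has
degree $m_i=\kappa_i/\kappa_{i-1}$, and is small by Lemma~\ref{below}.

Let $i$ be least with $\kappa_i\ge u^3$, and $j$ least with $\kappa_j\ge u^6$.
If $m_i\ge u^2$ or $m_j\ge u^2$, then Lemma~\ref{jump} allows us to take
$\Sigma_{i-1}$ or $\Sigma_{j-1}$ respectively. If not, then $\kappa_i<u^5$ and
$\kappa_j<u^8$. In this case Lemma~\ref{hist} applies to $\Sigma_i$ and
$\Sigma_j$, and we take $\Sigma_j$.
\end{proof}

\section{Recovering the group}\label{recover}

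We first find a special family $\cP$ with $\Gamma(\cP)=G$, consisting of a few
translates of one family. Since a translate of a random family is again random,
this will show that a random family must make progress towards $G$.

By Lemma~\ref{gens}(b), there are elements $t_0=1,t_1,\ldots,t_r$ of $G$ which
generate a transitive subgroup $H$. Call a family of subsets of $X$
\emph{rigid} if only the identity of $G$ fixes all its members. Note that
$\Gamma(\cP)$ always contains $G$, and can only decrease when $\cP$ is enlarged.
Part~(b) of the next lemma is the usual argument for the automorphism group of a
Cayley colour graph.

\begin{lem}\label{cayley}
Let $\cB$ be rigid.
\begin{itemize}
\item[(a)] $\Gamma(\cB\cup\cP)\cap\Gamma(\cB\cup\cQ)=\Gamma(\cB\cup\cP\cup\cQ)$
for any families $\cP,\cQ$.
\item[(b)] If the sets $P^t$, for $P\in\cB$ and $t\in H$, separate the points of
$X$, then $\Gamma(\cB^{t_0}\cup\cdots\cup\cB^{t_r})=G$.
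\end{itemize}
\end{lem}

\begin{proof}
For any family containing $\cB$, the element $g'$ in \eqref{gamma} is determined
by the conditions for $P\in\cB$. This proves~(a).

For (b), let $\alpha$ lie in the group in question, and write $g'=\phi(g)$.
After multiplying $\alpha$ by an element of $G$, we may assume that $\phi(1)=1$.
For $P\in\cB$ we have
\[
P^{\phi(t_ig)}=P^{t_ig\alpha}=P^{t_i\phi(g)},
\]
so $\phi(t_ig)=t_i\phi(g)$. Hence $\phi(t)=t$ for all $t\in H$. So $\alpha$
fixes all the sets $P^t$, and $\alpha=1$.
\end{proof}

The argument is easiest to see in the case of tuples.

\begin{proof}[Proof of Theorem~\ref{tuples}]
Let $B$ be a base of size $b$, and let $h\in G$ be uniformly random. For any
subgroup $J$ of $G$ we have $\sum_{x\in B}\log|J:J_{x^h}|\ge\log|J|$, and each
$x^h$ is uniform in $X$. So stabilizing a random point multiplies $\log|J|$ by
at most $1-1/b$ on average. The logarithm is initially at most $nL$, and is at
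least $1$ unless it is zero. Hence the first $j$ points fail to form a base with
probability at most $nLe^{-j/b}$.

Now identify points with singletons, and let $\cP$ contain a base. Put
$w(x)=\log|\Gamma(\cP):\Gamma(\cP\cup\{x\})|$. By Lemma~\ref{cayley}, the groups
$\Gamma(\cP\cup\{x^{ht_i}\})$, for $x\in B$ and $0\le i\le r$, intersect in $G$.
The index of an intersection is at most the product of the indices, so
\[
\sum_{x\in B}\sum_{i=0}^rw(x^{ht_i})\ge\log|\Gamma(\cP):G| .
\]
Again each $x^{ht_i}$ is uniform in $X$. So adjoining a random point to $\cP$
multiplies $\log|\Gamma(\cP):G|$ by at most $1-1/(b(r+1))$ on average. After $j$
further points, this logarithm is non-zero with probability at most
$nLe^{-j/(b(r+1))}$. Since $r+1\le L+2$, the theorem follows.
\end{proof}

In part (b) of the Main Lemma there is a complication: each block can be used
only once. As $G$ has few block systems, we may fix $\Sigma$, of load at most
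$u^8$.

Each orbit of $H$ on ordered pairs of distinct points is a regular digraph. By
Hall's theorem, it contains the pairs $(x,x^f)$, $x\in X$, for some permutation
$f$. Let $\cD$ consist of one such $f$ for each orbit. Then $|\cD|<n$, and the
members of $\cD$ have no fixed points. Call a family \emph{good} if no element
of $(G\setminus\{1\})\cup\cD$ fixes all its members. A good family is rigid. Its
members also separate some pair in each of the above orbits, so it satisfies the
hypothesis of Lemma~\ref{cayley}(b).

Put $\rho=u^{-3}$ and $N=\lceil u^2\rceil$. Let $R_0,\ldots,R_N$ be
$\rho$-random subsets of $\Sigma$, independent of each other and of $Y$, and put
\[
U_j=R_0\cup\cdots\cup R_j,\qquad \cP_j=\{Y\cap\Delta:\Delta\in U_j\}.
\]
Independently of all these, let $R$ be a $\rho$-random subset of $\Sigma$ and
$Z$ a $p$-random subset of $X$. For $U\subseteq\Sigma$, define
\begin{align*}
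\cZ(R,Z;U)&=\{Z\cap\Delta:\Delta\in R\setminus U\},\\
U^*&=\{\Delta\in\Sigma:\Delta^{t_i}\in U\text{ for some }i\}.
\end{align*}

\begin{lem}\label{good}
The event that $\cZ(R,Z;U_N^*)$ is not good is negligible.
\end{lem}

\begin{proof}
Let $f$ be a permutation moving $w$ points, of which $w_\Delta$ lie in the block
$\Delta$. By Lemma~\ref{pairs}, there are at least $w_\Delta/3$ disjoint pairs
$(x,x^f)$ of distinct points with $x\in\Delta$. If $x\in Z$ and $x^f\notin Z$
for one of these, then $f$ does not fix $Z\cap\Delta$. Since
$pw_\Delta\le u^8$, this happens with probability at least
\[
1-e^{-pw_\Delta/6}\ge\frac{pw_\Delta}{12u^8}.
\]

Let $E_\Delta$ be the event that $\Delta\in R\setminus U_N^*$ and $f$ does not
fix $Z\cap\Delta$. We have
$\Prob(\Delta\in U_N^*)\le(r+1)(N+1)\rho\le1/2$, and therefore
\[
\sum_\Delta\Prob(E_\Delta)\ge\frac{pw}{24u^{11}} .
\]
The sets $Z\cap\Delta$ and the indicators of $\Delta\in R$ and of
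$\Delta\in U_N$ are independent, and each is used in at most $r+1$ of these
events. By Lemma~\ref{tail} with $t=0$, the probability that $f$ fixes every
member of $\cZ(R,Z;U_N^*)$ is at most $\exp(-pw/u^{12})$.

The sum of these bounds over $G\setminus\{1\}$ is at most $e^{-u/2}$, by
Lemma~\ref{sum} with $\lambda=p/u^{12}$ and $z=u$. The sum over $\cD$ is at most
$ne^{-u\gamma}$.
\end{proof}

\begin{proof}[Proof of part \textup{(b)} of the Main Lemma]
Call $U\subseteq\Sigma$ \emph{safe} if $\cZ(R,Z;U^*)$ is good with probability
at least $1/2$. Subsets of safe sets are safe. Let $\pi$ be the probability of
the event in Lemma~\ref{good}. Then $U_N$ is unsafe with probability at most
$2\pi$. Also $\cP_0$ has the same distribution as $\cZ(R,Z;\emptyset)$, so it
fails to be good with probability at most $\pi$.

Let $I_j$ be the indicator of the event that $\cP_0$ is good and $U_j$ is safe.
Thus $I_0\ge\cdots\ge I_N$, and the event $I_N=0$ is negligible. Put
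$\ell_j=\log|\Gamma(\cP_j):G|$.

Condition on $R_0,\ldots,R_j$ and on the sets $Y\cap\Delta$ for $\Delta\in U_j$,
and suppose that $I_j=1$. The rest of $Y$ is still $p$-random, so $\cP_{j+1}$ is
distributed as $\cP_j\cup\cZ(R,Z;U_j)$. For each $i$, the pair
$(R^{t_i},Z^{t_i})$ has the same distribution as $(R,Z)$. So each of the groups
\[
J_i=\Gamma\bigl(\cP_j\cup\cZ(R^{t_i},Z^{t_i};U_j)\bigr)\qquad(0\le i\le r)
\]
is distributed as $\Gamma(\cP_{j+1})$.

Let $\cB=\cZ(R,Z;U_j^*)$. By the definition of $U_j^*$, we have
$\cB^{t_i}\subseteq\cZ(R^{t_i},Z^{t_i};U_j)$. With probability at least $1/2$,
the family $\cB$ is good. In that case, since $\cP_j$ is rigid,
Lemma~\ref{cayley} gives $J_0\cap\cdots\cap J_r=G$, and hence
\[
\sum_{i=0}^r\log|\Gamma(\cP_j):J_i|\ge\ell_j .
\]
It follows that the conditional mean of $\ell_j-\ell_{j+1}$ is at least
$\ell_j/(2r+2)$. Removing the conditioning, we have
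\[
\Ex(\ell_{j+1}I_{j+1})\le\Ex(\ell_{j+1}I_j)
\le\Bigl(1-\frac1{2r+2}\Bigr)\Ex(\ell_jI_j).
\]
Now $\ell_0\le nL$, and $\ell_N$ is either zero or at least $1$. Therefore
\[
\Prob(\ell_N\ne0)\le\Prob(I_N=0)+nL\exp\Bigl(-\frac{u^2}{2r+2}\Bigr).
\]
So $\Gamma(\cP_N)=G$ outside a negligible event. As $\cP_N$ is a subfamily of
$\{Y\cap\Delta:\Delta\in\Sigma\}$, this proves~(b).
\end{proof}

\section{Completion of the proof}\label{comp}

As we saw in Section~2, the Main Lemma gives $\Aut(X,Y^G)=G$ outside a
negligible event. The event $G_Y\ne1$ is also negligible, by
Lemmas~\ref{pairs} and~\ref{sum} with $\lambda=p/3$ and $z=u^{13}/3$. This
proves Theorem~\ref{main} for a $p$-random set.

If $k$ is an integer, it is the most likely value of $|Y|$. So conditioning on
$|Y|=k$ multiplies the probability of failure by at most $n+1$, and leaves it
negligible. This proves the theorem for a random $k$-set.

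Corollary~\ref{exist} follows on taking $k=\lfloor n/2\rfloor$. In
Corollary~\ref{prim}(a) the primitive group is small, so $\log|G|\le2L^3$. In
part~(b) we use the theorem of Morgan, Praeger and Rosa~\cite{mpr} that a
semiprimitive group of large degree $n$, not containing the alternating group,
has order at most $2^{4\sqrt nL^2}$. In both cases $k\ge L^{65}\log|G|$, and
Theorem~\ref{main} applies.

\section{Open problems}

\noindent
1. Is there a constant $c>0$ such that Corollary~\ref{exist} holds for all
transitive groups of order at most $2^{cn}$? By Remark~\ref{sharp}, a uniformly
random subset will not always work in this range.

\bigskip\noindent
2. If $G$ is transitive with a base of size $b$, is $\Aut(X,Y^G)=G$ for almost
all $k$-sets $Y$ whenever $Cb\log n\le k\le n/2$, for some absolute constant
$C$?

\bigskip\noindent
3. Can part (a) of the Main Lemma, and hence Theorem~\ref{main}, be proved
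without the classification of finite simple groups?

\end{document}
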